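\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\CAT}{\ensuremath{\operatorname{CAT}}}
\newcommand{\mc}{\mathcal}
\newcommand{\X}{\widetilde{X}}
\newcommand{\Y}{\widetilde{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{coreagain}{Theorem~\ref{t:core}}
\newtheorem*{exampleagain}{Theorem~\ref{t:example}}

\title[Convex cores for relatively geometric actions]{Convex cores for relatively geometric actions on $\CAT(0)$ cube complexes}
\author{Claude}
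\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Einstein and Groves that, in a relatively geometric action on a $\CAT(0)$ cube complex, full relatively quasi-convex subgroups have cocompact convex cores. The proof does not use fullness, so it applies to all relatively quasi-convex subgroups. Separately, we give a counterexample to the virtual retraction theorem which they state in the same setting.
\end{abstract}

\maketitle

\section{Introduction}

Convex cores are what allow a subgroup of a cubulated group to be studied by cubical methods. When a hyperbolic group acts properly and cocompactly on a $\CAT(0)$ cube complex, Haglund \cite{Haglund} and Sageev--Wise \cite{SW} showed that each quasi-convex subgroup acts cocompactly on a convex sub-complex. Such cores are the input to the canonical completion of Haglund and Wise \cite{HW}. Sageev and Wise also treat proper actions of relatively hyperbolic groups.

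Einstein and Groves introduced in \cite{EG20}, and developed in \cite{EG}, a class of improper actions in which the peripheral subgroups have fixed points. We begin with their definition. Other terms are explained in Section~\ref{s:prelim}.

\begin{definition}\label{def:RG}
Let $\mc{P}$ be a collection of subgroups of $G$. A cellular action of $G$ on a complex $\X$ is called \emph{relatively geometric} when
\begin{enumerate}
\item it is cocompact;
\item every $P\in\mc{P}$ fixes a point of $\X$; and
\item\label{i:stab} every infinite cell stabilizer is a finite-index subgroup of a conjugate of some $P\in\mc{P}$.
\end{enumerate}
\end{definition}

\begin{assumption}\label{as:RG}
The pair $(G,\mc{P})$ is relatively hyperbolic, and acts relatively geometrically on the $\CAT(0)$ cube complex $\X$.
\end{assumption}

The first main theorem of \cite{EG} is the following statement for \emph{full} subgroups $H$, those which meet each conjugate of a peripheral subgroup in a finite or finite-index subgroup \cite[Theorem~1.3]{EG}. We prove it in Section~\ref{s:cores} without that restriction.

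\begin{theorem}\label{t:core}
Make Assumption~\ref{as:RG}. Let $H\le G$ be relatively quasi-convex and let $K\subset\X$ be compact. Then $K$ lies in an $H$--invariant convex sub-complex $\Y$ of $\X$ on which $H$ acts cocompactly.
\end{theorem}

The proof in \cite{EG} has two stages. First, the hyperbolicity of $\X$, which comes from Charney--Crisp \cite{CC}, is combined with \cite[Proposition~3.3]{SW} to confine the convex hull of $H\cdot K$ to a bounded neighborhood of $H\cdot K$. This does not give cocompactness, because $\X$ need not be locally finite. The second stage counts the edges of the hull at each vertex. It divides into cases using fullness, and in the main case it estimates the depth in a horoball of a geodesic pentagon built from $H$, a peripheral subgroup and two hyperplane stabilizers.

We need neither stage. For a set $A$ of vertices, let $J(A)$ be the set of vertices on combinatorial geodesics between points of $A$. The theorem comes from two observations.
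\begin{itemize}
\item The vertices of the convex hull of $A$ are reached by applying $J$ at most $\dim\X$ times (Lemma~\ref{l:hull}).
\item If $A$ is a finite union of $H$--orbits, then so is $J(A)$ (Proposition~\ref{p:join}). This is because a geodesic of $\X$ lifts to a quasi-geodesic without backtracking in the relative Cayley graph. The lift stays close to $H$ in the word metric of $G$, whose balls are finite.
\end{itemize}
The only properties of relatively hyperbolic groups that we use are almost malnormality and the fellow-traveling statement which accompanies bounded coset penetration \cite{Farb,Osin}. The hyperbolicity of $\X$, the cusped space and hyperplane stabilizers play no role.

The first observation is due to Bowditch \cite[Lemma~6.4]{BowMedian}, for median algebras. The second uses the finite convex sets associated to peripheral subgroups in \cite[Proposition~3.5]{EG}. We include proofs of both of these earlier results. The second observation is also close in spirit to the work of Mart\'inez-Pedroza and Wise \cite{MPW}, who find cocompact quasi-isometrically embedded subgraphs of fine hyperbolic graphs for all relatively quasi-convex subgroups. Einstein, Groves and Ng \cite{EGN} collapse the same finite convex sets to obtain a fine graph, and use it to pass in the opposite direction, from a core to relative quasi-convexity.

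The remaining theorems of \cite{EG} concern Dehn filling and virtual retractions. We do not revisit those obtained by Dehn filling \cite[Theorems~1.4 and~1.5]{EG}. The last one, \cite[Theorem~1.6]{EG}, asserts that when the peripheral subgroups are residually finite, each full relatively quasi-convex subgroup has a finite-index subgroup onto which a finite-index subgroup of $G$ retracts. A peripheral subgroup is itself full and relatively quasi-convex, and the integer Heisenberg group is residually finite. The next result therefore shows that this assertion is false as stated. It is proved in Section~\ref{s:retract}, which is independent of the proof of Theorem~\ref{t:core}.

\begin{theorem}\label{t:example}
There is a pair $(G,\{P\})$ satisfying Assumption~\ref{as:RG}, with $P$ the integer Heisenberg group, so that no finite-index subgroup of $P$ is a retract of a finite-index subgroup of $G$.
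\end{theorem}

\begin{convention}
As in \cite{EG}, the group $G$ is finitely generated and $\mc{P}$ is a finite collection of infinite, finitely generated subgroups. Compactness refers to the cell topology. Thus a compact set lies in a finite sub-complex, and an action is cocompact when it has finitely many orbits of cubes. In particular $\X$ is finite-dimensional.
\end{convention}

\section{Preliminaries}\label{s:prelim}

This section lists the background needed for Theorem~\ref{t:core}.

\subsection{Relatively hyperbolic groups and relative quasi-convexity}

Let $(G,\mc{P})$ be relatively hyperbolic. The collection $\mc{P}$ is \emph{almost malnormal}: if $P,P'\in\mc{P}$ and $P\cap gP'g^{-1}$ is infinite, then $P=P'$ and $g\in P$ \cite[Proposition~2.36]{Osin}.

Let $S$ be any finite symmetric generating set of $G$, with word metric $d_S$. The \emph{relative Cayley graph} $\Gamma$ is the Cayley graph of $G$ for the alphabet
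\[ S\sqcup\bigsqcup_{P\in\mc{P}}\left(P\smallsetminus\{1\}\right). \]
We write $d_\Gamma$ for its metric, and speak of $S$--edges and $P$--edges. An edge path in $\Gamma$ is a \emph{$(\lambda,c)$--quasi-geodesic} if each sub-path, with endpoints $x$ and $y$ say, has length at most $\lambda d_\Gamma(x,y)+c$. Call the path \emph{reduced} if, for each $P\in\mc{P}$, it traverses at most one $P$--edge in each coset $gP$. Geodesics are reduced. In the language of \cite{Osin}, a reduced path is without backtracking and all its vertices are phase vertices.

\begin{theorem}\cite[Proposition~3.15, Theorem~3.23(1)]{Osin}\label{t:BCP}
For all $\lambda\ge1$ and $c\ge0$ there is $\epsilon$ with the following property. If $p$ and $q$ are reduced $(\lambda,c)$--quasi-geodesics in $\Gamma$ with the same endpoints, then each vertex of $p$ is within $d_S$--distance $\epsilon$ of a vertex of $q$.
\end{theorem}

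\begin{definition}\cite[Definition~4.9]{Osin}\label{def:QC}
A subgroup $H\le G$ is \emph{relatively quasi-convex} if there is $\sigma$ so that each vertex of each geodesic in $\Gamma$ with endpoints in $H$ is within $d_S$--distance $\sigma$ of $H$.
\end{definition}

This is condition (QC-5) of Hruska \cite{Hruska}. It does not depend on $S$ \cite[Proposition~4.10]{Osin}, and it is equivalent to the definition adopted in \cite{EG} (see \cite{Hruska,MMP,GMQC}).

\subsection{Cube complexes}

We use the following standard facts about a $\CAT(0)$ cube complex $\X$ (see \cite{Sageev,Chepoi,Haglund}). Distances and geodesics are taken in the $1$--skeleton, whose metric we denote by $d$.

A geodesic from $u$ to $v$ crosses exactly the hyperplanes separating $u$ from $v$, once each. The set $[u,v]$ of vertices on such geodesics is finite. Three vertices $u,v,w$ have a \emph{median}, which belongs to $[u,v]$ and lies on the same side of each hyperplane as the majority of $u,v,w$. Two hyperplanes \emph{cross} if all four intersections of their sides contain vertices. A family of pairwise crossing hyperplanes has at most $\dim\X$ members.

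For a nonempty set $A$ of vertices, put
\[ J(A)=\bigcup_{u,v\in A}[u,v]\ \supseteq A, \]
and call $A$ \emph{convex} if $J(A)=A$. The \emph{convex hull} $\Hull(A)$ is the smallest convex sub-complex containing $A$. Its vertices are those which no hyperplane separates from all of $A$, and it contains every cube whose vertices it contains.

\section{Convex cores for relatively geometric actions}\label{s:cores}

Assumption~\ref{as:RG} is in force for the whole of this section.

\subsection{Stabilizers of vertices}

\begin{definition}
For $P\in\mc{P}$, let $C(P)$ be the set of vertices of $\X$ whose $P$--orbit is finite. A \emph{block} is either a translate $gC(P)$, or a set consisting of one vertex with finite stabilizer.
\end{definition}

The next lemma is the version for vertices of \cite[Proposition~3.5]{EG}.

\begin{lemma}\label{l:blocks}
The blocks form a $G$--invariant partition of $\X^{(0)}$ into finite convex sets. Moreover, $gC(P)=g'C(P')$ if and only if $P=P'$ and $gP=g'P$.
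\end{lemma}

\begin{proof}
The set $C(P)$ is $P$--invariant, and it is nonempty since $P$ preserves a cube. By Definition~\ref{def:RG}.\eqref{i:stab} and almost malnormality, $gC(P)$ consists of the vertices whose stabilizer is a finite-index subgroup of $gPg^{-1}$. So these sets cover exactly the vertices with infinite stabilizer, and $gC(P)$ meets $g'C(P')$ only when $P=P'$ and $gP=g'P$.

In particular, two vertices of $C(P)$ in the same $G$--orbit are in the same $P$--orbit. Hence $C(P)$ is a finite union of finite orbits. Then $J(C(P))$ is also finite and $P$--invariant, so it is contained in $C(P)$.
\end{proof}

\subsection{Geodesics between orbits}

Say that a set of vertices is \emph{$H$--finite} if it is a union of finitely many $H$--orbits.

\begin{proposition}\label{p:join}
Let $H\le G$ be relatively quasi-convex. If $A\subseteq\X^{(0)}$ is $H$--finite, then so is $J(A)$.
\end{proposition}

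\begin{proof}
Choose one block from each $G$--orbit of blocks, including each $C(P)$, and let $F$ be their union, a finite set. For a block $D$ with chosen representative $B$, consider the coset
\[ \Omega(D)=\{g\in G\mid gB=D\}. \]
Then $\Omega(gD)=g\Omega(D)$. By Lemma~\ref{l:blocks} we have $\Omega(gC(P))=gP$, and $\Omega(D)$ is finite for all other blocks. Take the generating set $S$ so large that
\begin{enumerate}
\item[(a)] each finite $\Omega(D)$ has $d_S$--diameter at most $1$;
\item[(b)] $d_S(\Omega(D),\Omega(D'))\le1$ whenever an edge of $\X$ joins $D$ to $D'$; and
\item[(c)] $d_S(H,\Omega(D))\le1$ whenever $D$ meets $A$.
\end{enumerate}
A finite $S$ suffices, since (a) and (b) have finitely many instances up to the action of $G$, and (c) has finitely many up to the action of $H$.

Let $\gamma$ be a geodesic with endpoints in $A$, and let $D_0,\dots,D_m$ be the successive blocks through which it passes. They are distinct, because blocks are convex. By (b) and (c) there is a sequence
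\[ h,\ g_0,\ g_0',\ g_1,\ g_1',\ \dots,\ g_m,\ g_m',\ h' \]
with $h,h'\in H$ and $g_i,g_i'\in\Omega(D_i)$, in which $d_S(h,g_0)$, $d_S(g_i',g_{i+1})$ and $d_S(g_m',h')$ are all at most $1$. Make it into a path $p$ in $\Gamma$ by joining consecutive terms which are not equal. Use a $P$--edge from $g_i$ to $g_i'$ when $D_i$ is a translate of $C(P)$, and use $S$--edges for all other steps, as (a) permits. A $P$--edge in $gP$ can only come from the block $gC(P)$, which occurs at most once. Thus $p$ is reduced.

To see that $p$ is a quasi-geodesic, fix a vertex $o$ of $\X$. Each $P\in\mc{P}$ has bounded orbits, so there is $R\ge1$, independent of $\gamma$, so that the $R$--ball about $o$ contains $F$ and contains $so$ for all $s\in S\cup\bigcup\mc{P}$. Then $d(xo,yo)\le R\,d_\Gamma(x,y)$ for all $x,y\in G$. Give the terms $g_i,g_i'$ index $i$, and give $h$ and $h'$ indices $0$ and $m$. If the term $x$ has index $i$, then $D_i$ lies in the $2R$--ball about $xo$. The sub-path of $p$ from $x$ to a later term $y$ of index $j$ has length at most $2(j-i)+3$, and since $\gamma$ is a geodesic,
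\[ j-i\ \le\ d(xo,yo)+4R\ \le\ R\,d_\Gamma(x,y)+4R . \]
So $p$ is a $(2R,8R+3)$--quasi-geodesic.

Apply Theorem~\ref{t:BCP} to $p$ and a geodesic of $\Gamma$ from $h$ to $h'$, and then apply Definition~\ref{def:QC}. Each $g_i$ lies in $HT$, where $T$ is the $d_S$--ball of radius $\epsilon+\sigma$ about $1$. Hence $D_i\subseteq g_iF\subseteq HTF$. The finite set $TF$ does not depend on $\gamma$, so the $H$--invariant set $J(A)$ is contained in $HTF$, and is $H$--finite.
\end{proof}

\subsection{Cocompact cores}

The following is Bowditch's lemma \cite[Lemma~6.4]{BowMedian} in the form we need.

\begin{lemma}\label{l:hull}
Let $n=\dim\X$ and let $A$ be a nonempty set of vertices. Every vertex of $\Hull(A)$ lies in $J^n(A)$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex of $\Hull(A)$ and pick $x_0\in A$. Let $W_1,\dots,W_k$ be the hyperplanes which separate $z$ from $x_0$ and are dual to an edge at $z$. Any two of them cross, as is witnessed by $z$, its two corresponding neighbors, and $x_0$. So $k\le n$.

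For each $i$ there is $a_i\in A$ on the same side of $W_i$ as $z$. Inductively, let $x_i$ be the median of $x_{i-1}$, $a_i$ and $z$, so that $x_i\in[x_{i-1},a_i]\subseteq J^i(A)$. A hyperplane separating $z$ from $x_i$ separates $z$ from both $x_{i-1}$ and $a_i$. Therefore a hyperplane separating $z$ from $x_k$ separates $z$ from $x_0$ and is none of $W_1,\dots,W_k$, so it is not dual to an edge at $z$. A geodesic from $z$ to $x_k$ thus has no first edge, and $z=x_k\in J^n(A)$.
\end{proof}

We can now prove the main theorem, which we restate.

\begin{coreagain}
Make Assumption~\ref{as:RG}. Let $H\le G$ be relatively quasi-convex and let $K\subset\X$ be compact. Then $K$ lies in an $H$--invariant convex sub-complex $\Y$ of $\X$ on which $H$ acts cocompactly.
\end{coreagain}

\begin{proof}
Enlarge $K$ to a nonempty finite sub-complex, and put $A=H\cdot K^{(0)}$ and $\Y=\Hull(A)$. Then $\Y$ is convex and $H$--invariant, and contains $K$. By Lemma~\ref{l:hull} and $\dim\X$ applications of Proposition~\ref{p:join}, the set $\Y^{(0)}$ is $H$--finite.

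To count cubes, pass to the cubical subdivision $\X'$ of $\X$, the $\CAT(0)$ cube complex whose vertices are the centers of the cubes of $\X$. The stabilizer of a cell of $\X'$ has finite index in that of the smallest cube of $\X$ containing it, so the action on $\X'$ is again relatively geometric. The center of a cube lies on a geodesic of $\X'$ between two opposite corners. Proposition~\ref{p:join}, applied to the set $\Y^{(0)}$ in $\X'$, now shows that the centers of the cubes of $\Y$ fall into finitely many $H$--orbits. Hence so do the cubes.
\end{proof}

\section{Retractions onto peripheral subgroups}\label{s:retract}

Here we prove Theorem~\ref{t:example}. The obstruction is the classical fact that maps between Heisenberg manifolds cannot reverse orientation. We realize it by branching one of Davis's cube complexes \cite[Chapter~1]{Davis} at a single vertex. For an earlier use of branching at vertices of cube complexes, see Leary \cite{Leary}.

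\subsection{Degrees of maps}

Let $N$ be the real Heisenberg group, $P<N$ the integer lattice, and $L=P\backslash N$. This is a closed aspherical $3$--manifold. Orient $L$ and its finite covers by a left-invariant volume form on $N$.

\begin{lemma}\label{l:degree}
Let $P'\le P$ have finite index. Every map $f\colon P'\backslash N\to L$ has $\deg f\ge0$. If $f_*\colon P'\to P$ is the identity on a finite-index subgroup, then $\deg f>0$.
\end{lemma}

\begin{proof}
By Mal'cev's theorem \cite[Theorem~2.11]{Raghunathan}, a homomorphism from a lattice of $N$ to $N$ extends uniquely to a continuous endomorphism of $N$. Let $\Phi$ extend $f_*$. Since $L$ is aspherical, $f$ is homotopic to the map induced by $\Phi$, and so $\deg f=[P:P']\det(d\Phi)$. The Lie algebra of $N$ has a basis $x,y,z$ with $z=[x,y]$ central. If $d\Phi$ acts with determinant $t$ on the quotient by $\mathbb{R}z$, then $d\Phi(z)=tz$. Thus $\det(d\Phi)=t^2\ge0$. Under the extra hypothesis, uniqueness gives $\Phi=\operatorname{Id}$.
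\end{proof}

\subsection{The example}

A simplicial complex is \emph{flag-no-square} if it is flag and each embedded $4$--cycle has a diagonal. This property passes to covers. Przytycki and \'Swi\k{a}tkowski \cite{PS} proved that every $3$--manifold has a flag-no-square triangulation. Fix one for $L$, with vertex set $V$.

Let $Z$ be the union of those faces of $[-1,1]^V$ whose set of non-constant coordinates is empty or spans a simplex of $L$. It is a finite connected cube complex, and each vertex link is $L$. Orient each $4$--cube by the orientation of the corresponding tetrahedron, multiplied by the product of the constant coordinates of the cube. Each $3$--cube lies in two $4$--cubes, which induce opposite orientations on it. So the sum of the $4$--cubes is a cycle.

Remove from $Z$ the open ball of radius $1/3$ about the vertex $(1,\dots,1)$. Call the result $M$, and identify the frontier of the ball with $L$. What remains of the cycle shows that
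\begin{equation}\label{eq:null}
[L]=0\quad\text{in } H_3(M;\mathbb{Z}).
\end{equation}
Let $G=\pi_1M$, with basepoint in $L$. Let $\X$ be obtained from the universal cover $\widetilde{M}$ by coning off each component of the preimage of $L$.

\begin{lemma}\label{l:example}
The map $P=\pi_1L\to G$ is injective, and the action of $(G,\{P\})$ on $\X$ satisfies Assumption~\ref{as:RG}.
\end{lemma}

\begin{proof}
The cubes of $Z$ lift, making $\X$ a simply connected $4$--dimensional cube complex whose vertex links are covers of $L$. A simply connected finite-dimensional cube complex with flag-no-square links is $\CAT(0)$ and Gromov hyperbolic (\cite[4.2.C]{Gromov}; see also \cite[Appendix~I.6]{Davis}).

A component of the preimage of $L$ is the sphere of radius $1/3$ about a cone point. Projection along $\CAT(0)$ geodesics to that point retracts $\widetilde{M}$ onto this component, which is therefore simply connected. So $P$ injects into $G$. The stabilizers of the cone points are the conjugates of $P$, all other cells have trivial stabilizer, and $G\backslash\X=Z$. Hence the action is relatively geometric.

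An embedded edge loop of length $k$ in $\X$ bounds a disk diagram which is a topological disk, with a number of squares bounded in terms of $k$. Any two of these squares are joined by a chain of squares meeting along edges, and each edge of $\X$ lies in finitely many squares. So each edge lies in only finitely many embedded loops of length $k$; that is, $\X^{(1)}$ is \emph{fine}. A group acting on a connected fine hyperbolic graph, with finite edge stabilizers and finitely many orbits of edges, is hyperbolic relative to its infinite vertex stabilizers (\cite[Definition~2]{BowRH}; see \cite[Theorem~5.1]{Hruska}). Thus $(G,\{P\})$ is relatively hyperbolic.
\end{proof}

\begin{exampleagain}
There is a pair $(G,\{P\})$ satisfying Assumption~\ref{as:RG}, with $P$ the integer Heisenberg group, so that no finite-index subgroup of $P$ is a retract of a finite-index subgroup of $G$.
\end{exampleagain}

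\begin{proof}
Take the pair from Lemma~\ref{l:example}. Suppose that $\rho\colon G_1\to P_0$ is a retraction, where $G_1\le G$ and $P_0\le P$ have finite index. Let $M_1\to M$ be the finite cover corresponding to $G_1$. Let $L_1,\dots,L_r$ be the components of the preimage of $L$, with the lifted orientations, and with $L_1$ containing the basepoint. Applying the transfer to \eqref{eq:null} gives $\sum_i[L_i]=0$ in $H_3(M_1;\mathbb{Z})$.

Since $L$ is aspherical, the homomorphism $\rho\colon G_1\to P$ is induced by a map $f\colon M_1\to L$, and then $\sum_i\deg(f|_{L_i})=0$. By Lemma~\ref{l:degree} every term of this sum is non-negative and the first is positive, a contradiction.
\end{proof}

\begin{remark}
The step of \cite{EG} which fails is Lemma~5.6, according to which the twisting elements of a certain complex of groups can all be made trivial. The twisting element associated to a square, one of its edges and an endpoint of that edge lies in the vertex group. It can be nontrivial even when the square and the edge have trivial stabilizers, and in our example these elements record the covering of the link at a cone point. The separability statement \cite[Corollary~1.7]{EG} is not affected, since Einstein and Groves note that it can also be deduced from \cite[Theorem~4.7]{GMSpecial}.
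\end{remark}

\end{document}
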